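\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\te}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Steiner bundles on general curves]{Restrictions of Steiner bundles to general curves of every degree and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huizenga proved that a general semistable Steiner bundle on $\P^N$ of rank $kr$ and slope $s/r$ is balanced on a general rational curve of degree $r$ when $k$ is large, and conjectured that every $k\geq 1$ works. We prove this conjecture for all $N$, and we remove the restrictions on the degree and genus of the curve. On a general Brill--Noether curve, the twist of a general semistable Steiner bundle by a general line bundle of any degree has at most one nonzero cohomology group. There are no exceptions. The proof specializes the curve to a chain of lines and uses the Hilbert--Burch theorem to run an induction on Farey fractions.
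\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much can be learned about a vector bundle on projective space from its restrictions to curves. The classical restriction theorems concern complete intersections of high degree. They give no information about rational curves, or more generally about curves with general moduli. In this paper we compute the generic cohomology of Steiner bundles on all such curves.

We work over $\C$ and fix $N\geq 2$. A \emph{general Steiner bundle} is the cokernel $E$ in a sequence
$$0\to \OO_{\P^N}(-1)^s\to \OO_{\P^N}^{s+r}\to E\to 0$$
defined by a general matrix of linear forms, where $r\geq N$ or $s=0$. Its slope is $\mu(E)=s/r$. Put
$$\rho_N(x)=\frac{1}{N-1+\frac{1}{1+x}},\qquad \phi_N=\lim_{j\to\infty}\rho_N^j(0),$$
$$\Phi_N=\{\mu\in\Q:\mu>\phi_N\}\cup\{\rho_N^j(0):j\geq 0\}.$$
By work of Brambilla \cite{Bra} and Huizenga \cite[Theorem 1.4]{Hui}, $\Phi_N$ is the set of slopes of semistable Steiner bundles. The slopes $\rho_N^j(0)$ are called \emph{exceptional}.

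\subsection{Steiner bundles on rational curves}
Huizenga's restriction theorem \cite[Theorem 1.7]{Hui} says that if $s/r\in\Phi_N$ and $k$ is sufficiently large, then a general Steiner bundle of rank $kr$ and slope $s/r$ pulls back to $\OO_{\P^1}(s)^{kr}$ under a general map $\P^1\to\P^N$ of degree $r$. He conjectured that this holds for all $k\geq 1$, and proved it for the exceptional slopes. Coskun, Huizenga and Smith \cite{CHS} later classified the stable Steiner bundles without passing to a multiple, but stability on $\P^N$ does not determine the splitting type on a curve.

Our first theorem proves the conjecture and allows the curve to have any degree. A bundle on $\P^1$ is \emph{balanced} if the degrees of its line bundle summands differ by at most $1$.

\begin{theorem}\label{rationalThm}
Let $E$ be a general Steiner bundle on $\P^N$ with $\mu(E)\in\Phi_N$. If $f:\P^1\to\P^N$ is a general map of any degree $d\geq 1$, then $f^*E$ is balanced.
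\end{theorem}

The restriction theorem is the only source of the hypothesis that $k$ is large in the construction of extremal divisors on the Hilbert scheme of points in \cite[Theorems 1.8 and 7.1]{Hui}, so that hypothesis can be dropped there too. The effective cone itself was determined for every number of points in \cite{Hui2}.

\subsection{Curves of arbitrary genus}
Call a pair $(d,g)$ \emph{admissible} if
$$0\leq g\leq \frac{(N+1)(d-N)}{N},\qquad\text{or}\qquad g=0\ \text{ and }\ d\geq 1.$$
The first condition says that the Brill--Noether number is nonnegative. When it holds, exactly one component of the space of nondegenerate maps $f:C\to\P^N$ of degree $d$ from smooth curves of genus $g$ dominates the moduli of curves (see e.g.\ \cite[\S 1]{FL}). Its members are the \emph{Brill--Noether curves}. We also use this name for maps from $\P^1$ of degree less than $N$. The following is our main result.

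\begin{theorem}\label{mainThm}
Let $E$ be a general Steiner bundle on $\P^N$ with $\mu(E)\in\Phi_N$, and let $f:C\to\P^N$ be a general Brill--Noether curve of any admissible degree and genus. If $A$ is a general line bundle of any degree on $C$, then
$$H^0(f^*E\te A)=0\qquad\text{or}\qquad H^1(f^*E\te A)=0.$$
\end{theorem}

In the language of \cite{FL}, the bundle $f^*E$ satisfies the weak Raynaud condition. Theorem \ref{rationalThm} is the case $g=0$. For the single bundle $E=T_{\P^N}(-1)$, the theorem is due to Ramella \cite{Ram} in genus $0$ and to Larson \cite{Lar} in general. On $\P^2$, Coskun, Huizenga and Kopper \cite{CHK} proved the analogous statement for general smooth plane curves and general stable bundles with sufficiently divisible Chern character.

The theorem also settles the remaining slopes. If $\mu(E)\notin\Phi_N$, then by \cite[Theorem 6.3]{Bra} we have $E\cong F_j^{x}\oplus F_{j+1}^{y}$ for some $j$ and some $x,y>0$, where $F_j$ is the exceptional Steiner bundle of slope $\rho_N^j(0)$. Theorem \ref{mainThm} computes the cohomology of each summand. In particular, both cohomology groups are nonzero whenever $\chi(f^*E\te A)=0$, so the hypothesis on the slope is necessary.

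\subsection{Multiplication of linear series}
Put $V=H^0(\OO_{\P^N}(1))$, and write $A(1)=A\te f^*\OO_{\P^N}(1)$. We will prove Theorem \ref{mainThm} in the following form.

\begin{theorem}\label{matrixThm}
Let $f:C\to\P^N$ be a general Brill--Noether curve, and let $A$ be a general line bundle on $C$ with $\chi(A)=a\geq 0$. If $s/r\in\Phi_N$, then a general $s\times(s+r)$ matrix with entries in $V$ induces a map
$$H^0(A)^{s+r}\to H^0(A(1))^{s}$$
of maximal rank.
\end{theorem}

For $C=\P^1$ this confirms the expectation in \cite[Remark 3.2]{Hui}. If $f$ has degree $d$ and $a/d\in\Phi_N$, then taking $(s,r)=(a,d)$ gives
$$\frac{\dim (V\cdot W)}{a+d}\geq\frac{\dim W}{a}$$
for every subspace $W\subset H^0(A)$ (when $a>0$). This extends the multiplication inequality of \cite[Theorem 1.6]{Hui} to every genus.

\subsection{Semistable restrictions}
Farkas and Larson \cite{FL} showed that $f^*T_{\P^N}$ is stable on a general Brill--Noether curve of genus $g\geq2$ unless $(d,g)=(2N,2)$; it is semistable whenever $g\geq 1$. For other Steiner bundles even semistability can fail, so it cannot replace the conclusion of Theorem \ref{mainThm}. It does hold in an explicit range.

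\begin{theorem}\label{ssThm}
Let $E$ be a general Steiner bundle whose slope, in lowest terms, is $s/r\in\Phi_N$. Let $f$ be a general Brill--Noether curve of degree $d$ and genus $g$. If $r$ divides $d$, or if $(d-r,g-1)$ is admissible, then $f^*E$ is semistable.
\end{theorem}

In genus $1$ this covers all admissible $d\geq r$. Example \ref{ssEx} shows that semistability can fail when $d=r-1$.

\subsection{Structure of the paper}
The proof specializes $C$ to a chain of lines with some extra identifications. A chain of length $d$ can be cut into two pieces according to the Farey parents of $a/d$, and the cut can be made from either end. Comparing the two cuts shows that certain matrices drop rank only in codimension two. The Hilbert--Burch theorem turns this into the nonvanishing of the next determinant. This replaces the dimension count in \cite{Hui}, which is where $k$ had to be large.

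Several ingredients are borrowed. Our determinants are Schofield's semi-invariants \cite{Sch}. Weist \cite{Wei} used Farey-type decompositions to build stable Kronecker modules. We use the reflection functor of \cite{BGP} much as it is used in \cite[Lemma 2.4]{Hui}. We raise the genus by attaching rational normal curves at $N+2$ points, as in \cite{Lar}, although ours are broken into lines.

Section \ref{detSec} contains the linear algebra. Section \ref{chainSec} attaches modules to chains of lines, and Section \ref{cubeSec} constructs the chains we need. The induction is carried out in Section \ref{indSec}. We prove Theorems \ref{rationalThm}--\ref{matrixThm} in Section \ref{smoothSec} and Theorem \ref{ssThm} in Section \ref{ssSec}.

\section{Determinants of Kronecker modules}\label{detSec}

A \emph{type} is a nonzero pair $\alpha=(a,d)$ of nonnegative integers. Its \emph{slope} is $a/d\in\Q\cup\{\infty\}$ and its \emph{length} is $d$. It is \emph{primitive} if $a$ and $d$ are coprime. An ordered pair of types $\alpha_1=(a_1,d_1)$, $\alpha_2=(a_2,d_2)$ is \emph{adjacent} if
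$$a_2d_1-a_1d_2=1.$$
We recall the standard facts about Farey fractions. A primitive type of length at least $2$ is uniquely the sum of an adjacent pair of types of positive length, called its \emph{parents}. A type whose slope lies strictly between the slopes of an adjacent pair $(\alpha_1,\alpha_2)$ is a combination of $\alpha_1$ and $\alpha_2$ with positive integer coefficients. If it is primitive, it is reached by repeatedly replacing the pair with $(\alpha_1,\alpha_1+\alpha_2)$ or $(\alpha_1+\alpha_2,\alpha_2)$.

Let $U$ be a vector space of dimension $N+1$. A \emph{module} $R$ of type $(a,d)$ over $U$ consists of vector spaces $R_0$ and $R_1$, of dimensions $a$ and $a+d$, and a multiplication map $U\te R_0\to R_1$. For a type $\beta=(s,r)$, let $\Mat(\beta)$ be the space of $s\times(s+r)$ matrices with entries in $U$. Each $M\in\Mat(\beta)$ induces a map
$$M_R:R_0^{s+r}\to R_1^s,$$
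and the dimension of its source minus that of its target is $ra-sd$. In particular, if $R$ has type $\alpha$ then we obtain a polynomial on $\Mat(\alpha)$,
$$\theta_R(M)=\det M_R,$$
defined up to a scalar. We use two simple observations freely. Injectivity and surjectivity of $M_R$ are each preserved by extensions of modules, and also by block diagonal sums of matrices.

\begin{definition}
A module $R$ is \emph{$\beta$-regular} if $M_R$ has maximal rank for all $M$ outside a closed subset of $\Mat(\beta)$ of codimension at least $2$.
\end{definition}

\begin{lemma}\label{degLemma}
Let $\beta=(s,r)$ be primitive, with $s\geq 1$.
\begin{enumerate}
\item If $R$ has type $\beta$, then $\theta_R$ is zero or irreducible.
\item Let $R$ be any module. If $M_R$ has maximal rank for general $M\in\Mat(\beta)$, and this rank is less than $s(s+r)$, then $R$ is $\beta$-regular.
\end{enumerate}
\end{lemma}
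\begin{proof}
The locus where $M_R$ drops rank is invariant under the connected group $\GL_s\times\GL_{s+r}$. The equation $F$ of any component of codimension $1$ therefore satisfies $F(gMh)=\det(g)^x\det(h)^yF(M)$ for some integers $x,y$. Taking $g$ and $h$ scalar shows $\deg F=sx=(s+r)y$, so $\deg F\geq s(s+r)$. Both statements follow, since $F$ divides the maximal minors of $M_R$.
\end{proof}

The next lemma drives the induction.

\begin{lemma}\label{glueLemma}
Let $(\alpha_1,\alpha_2)$ be adjacent with $a_1,a_2\geq 1$, and let $R$ be an $\alpha_2$-regular module of type $\alpha_1+\alpha_2$.
\begin{enumerate}
\item For $M_1\in\Mat(\alpha_1)$, the map $(M_1)_R$ is surjective if and only if
$$\theta_R\begin{pmatrix}M_1&0\\ Z&M_2\end{pmatrix}\neq 0$$
for some $M_2\in\Mat(\alpha_2)$ and some matrix $Z$ with entries in $U$.
\item Suppose $R$ is also $\alpha_1$-regular. Then $\theta_R\neq 0$. If $R'$ satisfies the same hypotheses and $\theta_{R'}$ is proportional to $\theta_R$, then $R'\cong R$.
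\end{enumerate}
\end{lemma}
\begin{proof}
If a $t\times(t+1)$ matrix of linear forms drops rank only in codimension $2$, then by the Hilbert--Burch theorem \cite[Theorem 20.15]{Eis} its rows generate all relations among its signed maximal minors. There is thus no relation with constant coefficients: \emph{the maximal minors are linearly independent}.

The matrix $(M_1)_R$ has one more column than it has rows, and $(M_2)_R$ has one more row than it has columns. Their signed maximal minors form vectors
$$k(M_1)\in R_0^{a_1+d_1},\qquad q(M_2)\in (R_1^*)^{a_2},$$
and Laplace expansion gives
\begin{equation}\label{laplace}
\theta_R\begin{pmatrix}M_1&0\\ Z&M_2\end{pmatrix}=\pm\big\langle q(M_2),\,Z_R\,k(M_1)\big\rangle.
\end{equation}
The coordinates of $q$ are linearly independent polynomials. Hence \eqref{laplace} vanishes for all $M_2$ exactly when $Z_Rk(M_1)=0$. No nonzero element of $R_0$ is annihilated by $U$, because the general $(M_2)_R$ is injective. So $Z_Rk(M_1)=0$ for all $Z$ exactly when $k(M_1)=0$. This proves (1), and also the first claim of (2).

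Under the hypothesis of (2), the coordinates of $k$ are linearly independent as well. Let $k_1(M_1)\in R_0$ and $q_1(M_2)\in R_1^*$ be the first components of $k$ and $q$. Pairing with them defines injections into the polynomial rings
$$R_0^*\hookrightarrow \C[\Mat(\alpha_1)],\qquad R_1\hookrightarrow\C[\Mat(\alpha_2)].$$
These carry the multiplication tensor in $U^*\te R_0^*\te R_1$ to the function
$$T(u,M_1,M_2)=\langle q_1(M_2),\,u\cdot k_1(M_1)\rangle.$$
By \eqref{laplace}, applied to $Z$ with $u$ in the top left corner and zeros elsewhere, $\theta_R$ determines $T$ up to a scalar. Now $U\cdot R_0=R_1$, because the general $(M_1)_R$ is surjective, and $U$ annihilates no nonzero element of $R_0$. Therefore the images of $R_0^*$ and $R_1$ are the smallest subspaces $P$ and $Q$ with $T\in U^*\te P\te Q$. Thus $T$ determines $R$ up to isomorphism.
\end{proof}

To tell modules apart we will use their \emph{support}. Let $\Supp R$ be the set of points $[p]$, with $0\neq p\in U^*$, such that $(\ker p)\cdot R_0\neq R_1$. An exact sequence $0\to R'\to R\to R''\to 0$ gives
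\begin{equation}\label{supp}
\Supp R''\subset\Supp R\subset \Supp R'\cup\Supp R''.
\end{equation}
Call $R$ \emph{generated} if $U\cdot R_0=R_1$. A generated module of type $(1,q)$ is determined by the kernel of the surjection $U\to R_1$, and its support is the $q$-plane annihilating this kernel.

If $R$ is generated, its \emph{reflection} $\sigma R$ is the module over $U^*$ with
$$(\sigma R)_0=\ker(U\te R_0\to R_1),\qquad(\sigma R)_1=R_0,$$
and with multiplication given by contraction. Define
$$\tau(a,d)=(a+d,\ (N-1)a+Nd).$$
If $R$ has type $\tau\alpha$, then $\sigma R$ has type $\alpha$. The map $\tau$ has determinant $1$, so it preserves adjacency, and it acts on slopes as $\rho_N$.

\begin{lemma}\label{reflLemma}
An extension of generated modules is generated, and $\sigma$ preserves short exact sequences of generated modules. If $R$ is generated of type $\tau\alpha$ and $\theta_{\sigma R}\neq0$, then $\theta_R\neq 0$.
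\end{lemma}
\begin{proof}
The first sentence follows from the snake lemma. Write $\alpha=(a,d)$ and $n=a+d$. A matrix $M'$ of type $\alpha$ over $U^*$ is a linear map $\C^n\te U\to\C^a$. Choose $M'$ surjective with $\theta_{\sigma R}(M')\neq 0$, and let $S$ be its kernel. A basis of $S$ forms the columns of a matrix $M$ of type $\tau\alpha$ over $U$. Inside $\C^n\te U\te R_0$ we have
\[\ker M_R=(S\te R_0)\cap(\C^n\te(\sigma R)_0)=\ker M'_{\sigma R}=0.\qedhere\]
\end{proof}

\section{Modules on a chain of lines}\label{chainSec}

A \emph{chain} of length $d$ is a nodal curve $Y=\ell_1\cup\cdots\cup\ell_d$ of arithmetic genus $0$, with $\ell_i$ attached to $\ell_{i+1}$, together with a map $Y\to\P^N$ embedding each $\ell_i$ as a line. A \emph{segment} of $Y$ is a union of consecutive components. We call segments \emph{disjoint} if they have no common component.

For a type $\alpha=(a,d)$, let $A_\alpha(Y)$ be the line bundle on $Y$ with
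$$\deg A_\alpha(Y)|_{\ell_1\cup\cdots\cup\ell_i}=\left\lceil\frac{ai}{d}\right\rceil-1\qquad(1\leq i\leq d).$$
Let $R_\alpha(Y)$ be the module over $V$ formed by $H^0(A_\alpha(Y))$ and $H^0(A_\alpha(Y)(1))$. Whenever we use this notation, $Y$ is understood to have the same length as $\alpha$.

\begin{lemma}\label{cutLemma}
The bundles $A_\alpha(Y)$ and $A_\alpha(Y)(1)$ have no $H^1$, so $R_\alpha(Y)$ has type $\alpha$. Suppose $\alpha=\alpha_1+\alpha_2$ with $d_1,d_2\geq 1$. If $\alpha_1$ and $\alpha_2$ are adjacent or have the same slope, there is an exact sequence
\begin{equation}\label{cut1}
0\to R_{\alpha_1}(Y_1)\to R_\alpha(Y)\to R_{\alpha_2}(Y_2)\to 0,
\end{equation}
where $Y_2$ consists of the first $d_2$ lines and $Y_1$ of the last $d_1$. If they are adjacent, there is also an exact sequence
\begin{equation}\label{cut2}
0\to R_{\alpha_1}(Y'_1)\to R_\alpha(Y)\to R_{\alpha_2}(Y'_2)\to 0,
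\end{equation}
where $Y_1'$ consists of the first $d_1$ lines and $Y_2'$ of the last $d_2$.
\end{lemma}
\begin{proof}
Put $\delta=a_2d_1-a_1d_2\in\{0,1\}$. Then
$$\frac{ai}{d}=\frac{a_2i}{d_2}-\frac{\delta i}{dd_2},\qquad
\frac{a(d_2+i)}{d}=a_2+\frac{a_1i}{d_1}-\frac{\delta(d_1-i)}{dd_1}.$$
For $1\leq i\leq d_2$ and $1\leq i\leq d_1$ respectively, the subtracted terms lie in $[0,1/d_2)$ and $[0,1/d_1)$, so they do not affect the ceilings. With $p=Y_1\cap Y_2$, it follows that $A_\alpha(Y)|_{Y_2}=A_{\alpha_2}(Y_2)$ and $A_\alpha(Y)|_{Y_1}(-p)=A_{\alpha_1}(Y_1)$. Thus
$$0\to A_{\alpha_1}(Y_1)\to A_\alpha(Y)\to A_{\alpha_2}(Y_2)\to0$$
is exact. Every type of length at least $2$ has such a decomposition. By induction, $A_\alpha(Y)$ is an iterated extension of sheaves $\OO_{\ell_i}(c)$ with $c\geq -1$. This gives the vanishing and \eqref{cut1}.

In the adjacent case $\alpha$ is primitive. For $0<i<d$, the degree of $A_\alpha(Y)$ on the last $i$ lines is then $\lfloor ai/d\rfloor=\lceil ai/d\rceil-1$. So $A_\alpha(Y)$ is unchanged when the order of the lines is reversed, and \eqref{cut2} follows from \eqref{cut1}.
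\end{proof}

Matrices of integer slope behave differently from the others, and we treat them directly.

\begin{lemma}\label{intLemma}
Let $Y$ be a chain of length $d$ and let $c\geq 1$. Suppose that $\alpha=(cd+1,d)$, or that $d=1$ and $\alpha=(c,1)$. Put $R=R_\alpha(Y)$.
\begin{enumerate}
\item For $M\in\Mat(c,1)$, the map $M_R$ is surjective if and only if $M$ has rank $c$ at every point of $Y$.
\item If $p\in\P^N$ is not in the image of $Y$, then some $M\in\Mat(c,1)$ has rank $c$ at every point of $Y$ but not at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $A=A_\alpha(Y)$ is $\OO_Y(c)$ in the first case and $\OO_Y(c-1)$ in the second. If $M:\OO_Y^{c+1}\to\OO_Y(1)^c$ is surjective, its kernel is $\OO_Y(-c)$, and the cokernel of $M_R$ is $H^1(A(-c))=0$. The converse holds because $A(1)$ is globally generated.

Two general linear forms $x,y$ vanishing at $p$ have no common zero on $Y$. For (2), take the matrix with $x$ on the diagonal, $y$ on the superdiagonal, and zeros elsewhere.
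\end{proof}

\section{Cubical chains}\label{cubeSec}

General chains would be enough for Theorem \ref{rationalThm}. To reach every genus we need chains which meet themselves many times, but which are still in sufficiently general position.

A \emph{frame} is a basis $z=(z_0,\ldots,z_N)$ of $V^*$. It determines $N$ lines $\langle z_{i-1},z_i\rangle$ in $\P^N$. Let $\Gamma$ be the connected group of changes of frame generated by rescaling the $z_i$, adding a multiple of $z_1$ to $z_0$, and adding a multiple of $z_{N-1}$ to $z_N$. These operations do not change the $N$ lines. A $\Gamma$-orbit of frames is called a \emph{block}. Each frame $z$ has an \emph{opposite} frame $\bar z$, given by
$$\bar z_i=z_0+z_N-z_i.$$
In suitable affine coordinates, the lines of $z$ are the edges of a path joining two opposite vertices of an $N$-cube, and the lines of $\bar z$ form the antipodal path back.

\begin{definition}
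Choose a finite sequence of frames $z^{(-1)},z^{(0)},z^{(1)},\ldots$ such that $z^{(k+1)}$ lies in the block of the frame opposite to $z^{(k)}$. Put
$$\ell_{kN+i}=\langle z_{i-1}^{(k)},z_i^{(k)}\rangle\qquad(1\leq i\leq N),$$
and attach $\ell_{kN+i}$ to $\ell_{kN+i+1}$ at the point $z_i^{(k)}$. This makes sense for $i=N$ because $\bar z_0=z_N$. We call $\ell_1\cup\cdots\cup\ell_d$ a \emph{cubical chain}.
\end{definition}

The lines with nonpositive index are only a convenience. The choices are parameterized by a product of $\GL_{N+1}$ and copies of $\Gamma$, so we may speak of a general cubical chain. In such a chain $\ell_i$ meets $\ell_{i+N}$, as in the corrugated polygons of \cite{GSTV}.

If $\zeta_0,\ldots,\zeta_N\in V$ is the basis dual to $z$, then the basis dual to $\bar z$ is
\begin{equation}\label{dual}
\zeta_1+\cdots+\zeta_N,\quad -\zeta_1,\ \ldots,\ -\zeta_{N-1},\quad \zeta_0+\cdots+\zeta_{N-1}.
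\end{equation}
The group $\Gamma$ acts on dual bases by rescaling, adding a multiple of $\zeta_0$ to $\zeta_1$, and adding a multiple of $\zeta_N$ to $\zeta_{N-1}$.

Let $i=kN+j$ with $k\geq-1$ and $1\leq j\leq N$, and put $z=z^{(k)}$. The $N-1$ lines $\ell_{i+1},\ldots,\ell_{i+N-1}$ have the same span as $z_j,\ldots,z_N,\bar z_1,\ldots,\bar z_{j-1}$. This span is the hyperplane with equation
$$H_i=\zeta_0+\cdots+\zeta_{j-1}.$$

\begin{proposition}\label{cubeProp}
Cubical chains have the following properties.
\begin{enumerate}
\item If $u\geq i+N$, then $H_i$ does not vanish on $\ell_u$ for a general cubical chain. Hence the span of a segment of length at most $N-1$ contains no later line.
\item Suppose $i_{m+1}\geq i_m+N-1$ for $1\leq m<t$. If $\Psi$ is a nonzero multilinear form on $V^t$, then $\Psi(H_{i_1},\ldots,H_{i_t})\neq0$ for a general cubical chain.
\end{enumerate}
\end{proposition}
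\begin{proof}
Write $B_k$ for the block of $z^{(k)}$.

(1) In the notation above, $H_i(\bar z_m)=1$ for $m\geq j$. This proves the claim for the lines of $B_{k+1}$ in question, which include its last line. Suppose $H_i$ does not vanish on the last line of $B_{k'}$, where $k'>k$. For a general frame $w\in B_{k'}$ we have $H_i(w_N)\neq0$. Since $w_N$ can be rescaled independently, we also have
$$H_i(\bar w_m)=H_i(w_0-w_m)+H_i(w_N)\neq 0\qquad(0\leq m<N).$$
So $H_i$ vanishes on no line of $B_{k'+1}$, and we conclude by induction.

(2) We must show that the tensors $H_{i_1}\te\cdots\te H_{i_t}$ span $V^{\te t}$. For a block $B$, put $V_j(B)=\langle\zeta_0,\ldots,\zeta_{j-1}\rangle$ if $1\leq j<N$, and $V_N(B)=V$. In every case, $V_j(B)$ is the sum of the spaces $\langle\zeta_0,\ldots,\zeta_{j-1}\rangle$ over all frames in $B$.

Write $i_1=kN+j$. Fix $B_k$, let $z^{(k)}\in B_k$ and all later frames vary, and let $\Sigma$ be the span of the resulting tensors. We claim that
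$$\Sigma\supset V_j(B_k)\te V^{\te(t-1)}.$$
This suffices, since $B_k$ can be any block. For $t=1$ the claim follows by rescaling. For $t>1$ we use induction. Write $i_2=k'N+j'$ and $T=V^{\te(t-2)}$. There are three cases.

If $k'=k$, then $j=1$ and $j'=N$. The form $H_{i_1}=\zeta_0$ is fixed up to a scalar, and the remaining factors span $V\te T$ by induction.

If $k'\geq k+2$, fix $z^{(k)}$. By induction $\Sigma\supset H_{i_1}\te V_{j'}(B_{k'})\te T$ for every possible $B_{k'}$. By \eqref{dual}, the space $V_{j'}(B_{k'})$ contains the form $\zeta_1+\cdots+\zeta_N$ of the frame $z^{(k'-1)}$. As that frame varies in its block, these forms span $V$. Thus $\Sigma\supset H_{i_1}\te V\te T$, and we finish by varying $z^{(k)}$.

If $k'=k+1$, then $j'\geq j-1$. Let $\zeta$ be dual to any frame in $B_k$, and take $z^{(k)}$ dual to $(c_0\zeta_0,\ldots,c_N\zeta_N)$ with $c_u\in\C^*$. By induction and \eqref{dual}, $\Sigma$ contains the tensor products with $T$ of
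$$\Big(\sum_{u<j}c_u\zeta_u\Big)\te\zeta_v\quad(1\leq v<j')\qquad\text{and}\qquad
\sum_{u<j,\ v\geq j'}c_uc_v\,\zeta_u\te\zeta_v.$$
In the last sum $u\leq v$, so the monomials $c_uc_v$ are distinct. Varying the $c_u$ gives
$$\Sigma\supset\langle\zeta_0,\ldots,\zeta_{j-1}\rangle\te\langle\zeta_1,\ldots,\zeta_N\rangle\te T.$$
Replacing $\zeta_1$ by $\zeta_1+\zeta_0$ does not change the first factor, so the second factor may be replaced by $V$. Summing over the frames in $B_k$ proves the claim.
\end{proof}

\section{Maximal rank on a cubical chain}\label{indSec}

Throughout this section, all segments are taken from a general cubical chain of some fixed length. Our goal is the following degenerate form of Theorem \ref{matrixThm}.

\begin{theorem}\label{chainThm}
Let $R=R_\alpha(Y)$ for a segment $Y$ and any type $\alpha$ of the same length. If $\beta$ is a type with slope in $\Phi_N$, then $M_R$ has maximal rank for general $M\in\Mat(\beta)$.
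\end{theorem}

The essential case is $\alpha=\beta$.

\begin{proposition}\label{keyProp}
If $\alpha$ is primitive with slope in $\Phi_N$, then $\theta_{R_\alpha(Y)}\neq 0$ for every segment $Y$ of the same length as $\alpha$.
\end{proposition}

We first show how the theorem follows. Put
$$\eps_j=\tau^j(0,1),\qquad\pi_j=\tau^j(1,0).$$
Then $\pi_{j+1}=\tau^j(1,N-1)$ and $\eps_{j+1}=\tau^j(1,N)=\eps_j+\pi_{j+1}$. The slopes of the $\eps_j$ are the exceptional slopes. The slopes of the $\pi_j$ decrease from $\infty$ to $\phi_N$, the only nonnegative fixed point of $\rho_N$. Hence every type of finite slope greater than $\phi_N$ has the form $\tau^j\gamma$, where the slope of $\gamma$ lies in $[1/(N-1),\infty)$.

If a primitive type of length at least $2$ has slope in $\Phi_N$, then so do its parents. Indeed, for $1\leq q\leq N$ and $(j,q)\neq(0,1)$, the parents of $\tau^j(1,q)$ are $\eps_j$ and $\tau^j(1,q-1)$. Any other such type lies strictly between an adjacent pair $\tau^j(1,q+1)$, $\tau^j(1,q)$ with $0\leq q\leq N-2$, and then its parents lie weakly between them.

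\begin{proof}[Proof of Theorem \ref{chainThm}]
Write $\alpha=(a,d)$ and $\beta=(s,r)$. We must show that $M_R$ is injective if $a/d\leq s/r$ and surjective if $a/d\geq s/r$. We use induction on $d+r$. By \eqref{cut1} and block diagonal sums, we may assume $\alpha$ and $\beta$ are primitive. By Proposition \ref{keyProp}, we may assume they are distinct.

If $d=r=1$, then $Y$ is a line, and the kernel and cokernel of a general $M_R$ are the cohomology groups of $\OO_{\P^1}(a-1-s)$. One of these vanishes.

Otherwise, split the longer of the two types (either one, in case of a tie) into its parents. The other type cannot have slope strictly between those of the parents, since it differs from their sum and is no longer than it. So both parents lie weakly on the same side of the other type. We conclude by induction, using \eqref{cut1} if we split $\alpha$ and a block diagonal matrix if we split $\beta$.
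\end{proof}

To prove the proposition we reflect into the range of slopes at least $1/(N-1)$. Write
$$R^j_\alpha(Y)=\sigma^jR_{\tau^j\alpha}(Y).$$
This is \emph{defined} if each of the $j$ modules to be reflected is generated. It is then a module of type $\alpha$ over $U$, where $U=V$ for $j$ even and $U=V^*$ for $j$ odd. Put $\lambda_0=1$, and for $j\geq1$ let $\lambda_j$ be the length of $\pi_j$. We call the modules $R^j_{(1,q)}(Y)$ with $0\leq q\leq N$ and $(j,q)\neq(0,0)$ the \emph{basic modules of level $j$}.

\begin{lemma}\label{basicLemma}
The modules $R^j_{(0,1)}(Y)$ are defined. The basic modules are defined and generated, so the support of $R^j_{(1,q)}(Y)$ is a $q$-plane $\Lambda(Y)$. Suppose $q\leq N-1$, and let $Y'$ be the segment of another basic module of level $j$. If $Y'$ ends at least $\lambda_j$ lines after $Y$ ends, then $\Lambda(Y')\not\subset\Lambda(Y)$.
\end{lemma}
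\begin{proof}
We have $A_{(1,q)}(Y)=\OO_Y$. So for $j=0$ the lemma follows from Proposition \ref{cubeProp}(1), and $\Lambda(Y)$ is the span of $Y$. For $j\geq1$ consider the following statement.
\begin{itemize}
\item[$(*_j)$] The modules $R^j_{(0,1)}(Y)$ are defined. The modules $R^j_{(1,0)}(W)$ are defined and generated, so each is given by a nonzero form $h(W)\in U^*$, unique up to a scalar. If $W_1,\ldots,W_t$ are disjoint segments of length $\lambda_j$ and $\Psi$ is a nonzero multilinear form, then $\Psi(h(W_1),\ldots,h(W_t))\neq0$ for a general cubical chain.
\end{itemize}
For $j=1$ the forms $h(W)$ are the $H_i$. So $(*_1)$ follows from the case $j=0$ and Proposition \ref{cubeProp}(2). We show that $(*_j)$ implies both the lemma at level $j$ and $(*_{j+1})$.

Let $e$ be the length of $\eps_j$, and note that $e>\lambda_j$. Apply Lemmas \ref{cutLemma} and \ref{reflLemma} to $\tau^j(1,q)=\eps_j+\tau^j(1,q-1)$. By induction on $q$, the module $R=R^j_{(1,q)}(Y)$ is defined, and it surjects onto $R^j_{(1,0)}(W_m)$ for $0\leq m\leq q$. Here $W_m$ is the segment of length $\lambda_j$ beginning $me$ lines after the beginning of $Y$. These segments are disjoint, and $W_q$ ends where $Y$ ends.

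By $(*_j)$, the forms $h(W_0),\ldots,h(W_q)$ are linearly independent. They all vanish on the kernel of $U\to R_1$, and $\dim R_1=q+1$. Hence $R$ is generated, and $\Lambda(Y)$ is their span. If $Y'$ is as in the lemma, its final segment $W'$ of length $\lambda_j$ is disjoint from $Y$. Since $q+2\leq N+1$, the form $h(W')$ is independent of the $h(W_m)$. It therefore gives a point of $\Lambda(Y')$ outside $\Lambda(Y)$.

Taking $q=N$ and $q=N-1$ shows that the modules in $(*_{j+1})$ are defined. For $q=N-1$, the module $\sigma R=R^{j+1}_{(1,0)}(Y)$ is given by a vector spanning the kernel of $U\to R_1$, namely
$$h(W_0)\wedge\cdots\wedge h(W_{N-1})\in{\textstyle\bigwedge^N}U^*\cong U.$$
Substituting wedge products of separate groups of variables into a nonzero multilinear form gives another nonzero multilinear form. Thus $(*_{j+1})$ follows from $(*_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{keyProp}]
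A module of type $(0,1)$ has $\theta=1$, so Lemmas \ref{basicLemma} and \ref{reflLemma} settle the types $\eps_j$. For the other types, fix $j$. By Lemma \ref{reflLemma}, it is enough to show that $R^j_\alpha(Y)$ is defined and has $\theta\neq0$ whenever $\alpha$ is primitive with slope in $[1/(N-1),\infty)$.

This interval is covered by the slope intervals of the following adjacent \emph{starting pairs}:
\begin{enumerate}
\item[(I)] $((1,q+1),(1,q))$, for $0\leq q\leq N-2$ and $(j,q)\neq(0,0)$;
\item[(II)] $((c,1),(c+1,1))$, for $c\geq 1$, if $j=0$.
\end{enumerate}
Fix a starting pair, and consider only primitive types $\alpha$ lying weakly between its members. By Lemmas \ref{reflLemma}, \ref{cutLemma} and \ref{basicLemma}, all the modules $R^j_\alpha(Y)$ are defined, and they fit into the reflections of \eqref{cut1} and \eqref{cut2}. Their segments have length at least $\lambda_j$. Abbreviate $\theta_{R^j_\alpha(Y)}$ to $\theta_\alpha(Y)$. Call $Y'$ a \emph{shift} of $Y$ if it has the same length and begins at least $\lambda_j$ lines later.

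\smallskip
\emph{Step 1: if $Y'$ is a shift of $Y$, then $R^j_\alpha(Y')\not\cong R^j_\alpha(Y)$.} Apply \eqref{cut2} repeatedly. In case (I), we find that $R^j_\alpha(Y)$ is an iterated extension of basic modules of types $(1,q)$ and $(1,q+1)$ on segments $X\subset Y$. Also, $R^j_\alpha(Y')$ surjects onto a basic module on a final segment $X'$ of $Y'$. By Lemma \ref{basicLemma}, the linear space $\Lambda(X')$ lies in none of the finitely many $\Lambda(X)$. So by \eqref{supp} the two modules have different supports. In case (II) the pieces are modules on single lines, each with that line as its support. The same argument applies, because the lines of the chain are distinct.

\smallskip
We now prove three statements for every adjacent pair $(\alpha_1,\alpha_2)$ obtained from the starting pair by Farey subdivision.
\begin{enumerate}
\item[(a)] For $i=1,2$, the polynomials $\theta_{\alpha_i}(Y)$ are nonzero. If $Y'$ is a shift of $Y$, then $\theta_{\alpha_i}(Y)$ and $\theta_{\alpha_i}(Y')$ are not proportional.
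\item[(b)] Every $R^j_{\alpha_1}(Y)$ is $\alpha_2$-regular.
\item[(c)] Every $R^j_{\alpha_2}(Y)$ is $\alpha_1$-regular, unless the pair is \emph{special}, meaning that we are in case (II) and $\alpha_1=(c,1)$.
\end{enumerate}
Statement (a) will complete the proof. For a special pair we have $\alpha_2=(cd_2+1,d_2)$, so by Lemma \ref{intLemma} a general matrix of type $\alpha_1$ is still surjective on $R_{\alpha_2}(Y)$.

\smallskip
\emph{Step 2: the starting pair.} Let $R$ be a generated module of type $(1,m)$. As $M$ ranges over row vectors of a fixed size, $M_R$ ranges linearly over all linear maps of the corresponding size. In case (I) this gives (b) and (c), since a generic $t\times(t+1)$ matrix drops rank in codimension $2$. Moreover, $\theta_R$ is a nonzero alternating form on $U$ whose radical is the kernel of $U\to R_1$. So $\theta_R$ determines $R$, and (a) follows from Step 1.

In case (II), statement (a) follows from Lemma \ref{intLemma}. A general matrix of type $(c+1,1)$ is injective on $R_{(c,1)}(Y)$, as its kernel is $H^0(\OO_{\P^1}(-2))$. Since $c(c+2)<(c+1)(c+2)$, Lemma \ref{degLemma}(2) gives (b).

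\smallskip
\emph{Step 3: the inductive step.} Assume (a)--(c) for $(\alpha_1,\alpha_2)$, and put $\alpha=\alpha_1+\alpha_2=(a,d)$. We prove them for $(\alpha_1,\alpha)$ and $(\alpha,\alpha_2)$.

The block diagonal sum of general matrices of types $\alpha_1$ and $\alpha_2$ is injective on each $R^j_{\alpha_1}(Y)$ and surjective on each $R^j_{\alpha_2}(Y)$. The ranks of these maps are $a_1(a+d)$ and $a(a_2+d_2)$, both less than $a(a+d)$. By Lemma \ref{degLemma}(2), these modules are $\alpha$-regular. This is (b) for $(\alpha_1,\alpha)$ and (c) for $(\alpha,\alpha_2)$.

Now let $R=R^j_\alpha(Y)$, and consider both \eqref{cut1} and \eqref{cut2}. The segment $Y_2'$ is a shift of $Y_2$, and $Y_1$ is a shift of $Y_1'$. By (b), every $M\in\Mat(\alpha_2)$ outside a set of codimension $2$ is injective on both submodules. For such $M$, the map $M_R$ is injective unless
$$\theta_{\alpha_2}(Y_2)(M)=\theta_{\alpha_2}(Y_2')(M)=0.$$
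By (a) and Lemma \ref{degLemma}(1), these polynomials are irreducible and not proportional. Their common zero locus has codimension $2$, so $R$ is $\alpha_2$-regular. This is (b) for $(\alpha,\alpha_2)$.

Suppose $(\alpha_1,\alpha_2)$ is not special. By (c), every $M\in\Mat(\alpha_1)$ outside a set of codimension $2$ is surjective on both quotient modules. For such $M$, the map $M_R$ is surjective unless $\theta_{\alpha_1}(Y_1)$ and $\theta_{\alpha_1}(Y_1')$ both vanish at $M$. As before, $R$ is $\alpha_1$-regular, which is (c) for $(\alpha_1,\alpha)$. Lemma \ref{glueLemma}(2) and Step 1 now give (a) for $\alpha$.

Finally, suppose $(\alpha_1,\alpha_2)$ is special. Then so is $(\alpha_1,\alpha)$, and only (a) remains. Here $\alpha=(cd+1,d)$. By Lemmas \ref{glueLemma}(1) and \ref{intLemma}, the polynomial $\theta_\alpha(Y)$ is nonzero, and it determines the set of matrices of type $(c,1)$ having rank $c$ at every point of $Y$. By Lemma \ref{intLemma}(2), this set changes when $Y$ is replaced by a shift. This proves (a).
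\end{proof}

\section{From chains to Brill--Noether curves}\label{smoothSec}

Let $(d,g)$ be admissible, and let $Y=\ell_1\cup\cdots\cup\ell_d$ be a general cubical chain. For each frame $z=z^{(k)}$ with $k\geq0$, we have two kinds of coincidences in $\P^N$:
\begin{itemize}
\item the point $z_i-z_{i-1}=-(\bar z_i-\bar z_{i-1})$ lies on $\ell_{kN+i}$ and on $\ell_{(k+1)N+i}$;
\item the point $z_0=\bar z_N$ lies on $\ell_{kN+1}$ and on $\ell_{(k+2)N}$.
\end{itemize}
If $d\geq N$, the number of these which involve only lines of $Y$ is
$$(d-N)+\left(\left\lfloor \frac dN\right\rfloor-1\right)=\left\lfloor\frac{(N+1)(d-N)}{N}\right\rfloor\geq g.$$
Choose $g$ of them. They give $g$ pairs of points of $Y$. These are $2g$ distinct smooth points, because $\Gamma$ moves each of $z_0$, $z_N$ and $z_i-z_{i-1}$ along its line. Join the points of each pair by a new copy of $\P^1$, which we call a \emph{bridge}. The result is a nodal curve $C_0$ of arithmetic genus $g$, with a map $f_0:C_0\to\P^N$ of degree $d$ contracting the bridges. If $d\geq N$, then $f_0$ is nondegenerate.

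\begin{lemma}\label{unobsLemma}
We have $H^1(f_0^*T_{\P^N})=0$.
\end{lemma}
\begin{proof}
Let $Y_k$ be the part of $Y$ coming from the frame $z^{(k)}$. Since $T_{\P^N}$ is globally generated and $Y_k$ has genus $0$, we have $H^1(T_{\P^N}|_{Y_k})=0$. Contracting the bridges does not change the cohomology of $f_0^*T_{\P^N}$. After this contraction, each $Y_k$ with $k\geq1$ is attached to the preceding parts along a subset $D_k$ of the points
$$z_0,\quad z_1-z_0,\quad\ldots,\quad z_N-z_{N-1},\quad z_N,\qquad\text{where } z=z^{(k-1)}.$$
These $N+2$ points are in linearly general position, so global vector fields on $\P^N$ take arbitrary values at them. Hence $H^1(T_{\P^N}|_{Y_k}(-D_k))=0$. The lemma follows by adding the $Y_k$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{matrixThm}]
Put $\alpha=(a,d)$. Choose a line bundle $A_0$ on $C_0$ which restricts to $A_\alpha(Y)$ on $Y$ and has degree $1$ on each bridge. The kernel of $A_0\to A_\alpha(Y)$ is a sum of copies of $\OO_{\P^1}(-1)$ on the bridges. Therefore, for any vector bundle $G$ on $\P^N$, restriction gives isomorphisms
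\begin{equation}\label{bridge}
H^i(C_0,f_0^*G\te A_0)\cong H^i(Y,G|_Y\te A_\alpha(Y)).
\end{equation}
In particular $A_0$ and $A_0(1)$ have no $H^1$, and their sections form the module $R_\alpha(Y)$. By Theorem \ref{chainThm}, a general matrix of type $(s,r)$ has maximal rank on this module.

Choose a smoothing of $C_0$ over a small disc. The map $f_0$ extends by Lemma \ref{unobsLemma}, and $A_0$ extends because $H^2(\OO_{C_0})=0$. On a nearby smooth fiber we obtain $f:C\to\P^N$ and $A$ with $\chi(A)=a$. The vanishing of $H^1(A)$ and $H^1(A(1))$, and with it the maximal rank property, persist on this fiber.

We also have $H^1(f^*T_{\P^N})=0$, so $f$ deforms along every deformation of $C$. Since $f$ is nondegenerate when $d\geq N$, it is a Brill--Noether curve. The triples $(C,f,A)$ form an irreducible family, so the theorem follows by semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{rationalThm} and \ref{mainThm}]
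By Serre duality we may replace $E$ with $E^\vee$. There is an exact sequence
$$0\to f^*E^\vee\te A\to A^{s+r}\to A(1)^s\to0,$$
whose second map is a general matrix of type $(s,r)$. If $\chi(A)<0$, then $H^0(A)=0$ since $A$ is general, and so $H^0(f^*E^\vee\te A)=0$. If $\chi(A)\geq0$, then $H^1(A)=0$. The cohomology groups of $f^*E^\vee\te A$ are then the kernel and cokernel of the map in Theorem \ref{matrixThm}, so one of them vanishes.

Vanishing of $H^0$ passes to lower degrees and vanishing of $H^1$ to higher degrees. Thus only two degrees of $A$ impose conditions on $(E,f)$, and a general pair works in all degrees. This proves Theorem \ref{mainThm}. A bundle on $\P^1$ is balanced exactly when none of its twists has two nonzero cohomology groups, so Theorem \ref{rationalThm} follows.
\end{proof}

\section{Semistable pullbacks}\label{ssSec}

By Riemann--Roch, a bundle on a smooth curve is semistable if some twist of it by a line bundle has no cohomology. When $r$ does not divide $d$ there is no such twist of $f^*E$, but we can look for one on an \'etale cover.

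\begin{proof}[Proof of Theorem \ref{ssThm}]
If $r$ divides $d$, apply Theorem \ref{mainThm} with $\chi(f^*E\te A)=0$. So assume $r\geq2$ and $(d-r,g-1)$ is admissible. Construct $Y\subset C_0$ as in Section \ref{smoothSec} for this pair. Join a general point of the last line of $Y$ to a general point of its first line by a chain $P$ of $r$ lines, whose $r-1$ nodes are general points of $\P^N$. The curve $C_1=C_0\cup P$ has degree $d$ and genus $g$, and it is nondegenerate since $d>N$. As $P$ is attached at two distinct points, the proof of Lemma \ref{unobsLemma} shows that $T_{\P^N}|_{C_1}$ has no $H^1$.

Let $X$ consist of $r$ consecutive sides of the polygon $Y\cup P$. Either $X=P$, which is a general chain, or $X$ is a segment of $Y$, possibly prolonged at its ends by general lines. Shifting indices by a multiple of $N$ does not change the family of cubical chains, so $Y$ can be prolonged in both directions as a cubical chain. Thus in every case $X$ specializes to a segment of a general cubical chain. By Theorem \ref{chainThm} and semicontinuity, $E^\vee|_X\te A_{(s,r)}(X)$ has no cohomology.

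Take $r$ copies of $C_1$, cut each at the same node of $P$, and reglue them cyclically. This gives a connected \'etale cover $\widetilde C_1\to C_1$, in which the preimage of the polygon is a cycle of $rd$ lines. Divide this cycle into consecutive chains $X_1,\ldots,X_d$ of length $r$, and put $D_i=X_i\cap(X_{i+1}\cup\cdots\cup X_d)$. Choose a line bundle $A$ on $\widetilde C_1$ with degree $1$ on every bridge and with $A|_{X_i}(-D_i)\cong A_{(s,r)}(X_i)$ for all $i$. Then $E^\vee|_{\widetilde C_1}\te A$ is an iterated extension of the sheaves $E^\vee|_{X_i}\te A_{(s,r)}(X_i)$ and of copies of $\OO_{\P^1}(-1)$ on the bridges. It therefore has no cohomology.

The map to $\P^N$, the cover and $A$ all extend to a smoothing of $C_1$. On a nearby Brill--Noether curve, $f^*E$ becomes semistable on a finite cover, so it is semistable. Semistability is an open condition, and the theorem follows.
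\end{proof}

Some hypothesis on $(d,g)$ is needed, even in positive genus.

\begin{example}\label{ssEx}
Let $E$ be the general Steiner bundle with $s=N+1$ and $r=N^2+N-1$. Its slope is $\rho_N^2(0)\in\Phi_N$. We claim that $f^*E$ is unstable for every map $f:C\to\P^N$ of degree $N^2$ from a smooth curve of genus $1$.

The bundle $f^*(\Omega_{\P^N}(1))$ has slope $-N$. By Atiyah's classification \cite{Ati}, there is a line bundle $A$ of degree $N$ such that
$$K=H^0(f^*(\Omega_{\P^N}(1))\te A)=\ker\big(V\te H^0(A)\to H^0(A(1))\big)$$
is nonzero. The $s+r$ columns of the matrix defining $E^\vee$ form a basis of a hyperplane $S\subset\C^{N+1}\te V$. As in Lemma \ref{reflLemma},
$$H^0(f^*E^\vee\te A)=(S\te H^0(A))\cap(\C^{N+1}\te K).$$
The first space has codimension $N$ in $\C^{N+1}\te V\te H^0(A)$, and the second has dimension at least $N+1$. So there is a nonzero map $f^*E\to A$, although
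$$\mu(f^*E)=\frac{N^2(N+1)}{N^2+N-1}>N=\deg A.$$
For $N=2$ we have $d=4=r-1$.
\end{example}

We have not determined the full list of pairs $(d,g)$ for which $f^*E$ is unstable. By Theorem \ref{mainThm}, whatever instability occurs has no effect on the cohomology of a general twist.

\end{document}
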